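\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}

\title{Chaotic attractors between spiking and bursting: a universal return map and the Hindmarsh--Rose model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider square-wave bursters, with two fast variables, one slow variable, and timescale ratio $r$, at the transition between tonic spiking and bursting. Using geometric singular perturbation theory, we show that the rescaled spike-to-spike return map converges in $C^3$, as $r\to0$, to the model-independent family $u\mapsto u-\ln u+c$. We deduce that, for every sufficiently small $r$, there is a physical Sinai--Ruelle--Bowen measure for a set of parameters of measure at least a constant multiple of $|\ln r|^{-2}$. That order is sharp for attractors in the region covered by the return map. Finally, we verify our hypotheses, without computer assistance, for the Hindmarsh--Rose neuron with its classical coefficients. That model hence has chaotic attractors for a set of applied currents of positive measure whenever adaptation is sufficiently slow.
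\end{abstract}

\section{Introduction}

With their classical coefficients, the Hindmarsh--Rose equations for a bursting neuron \cite{HR} read
\begin{subequations}\label{HR}
\begin{align}
\dot x&=y-x^3+3x^2-z+I,\\
\dot y&=1-5x^2-y,\\
\dot z&=r\big(s(x-x_R)-z\big).
\end{align}
\end{subequations}
Here $x$ is the membrane potential, $y$ a recovery variable, $z$ an adaptation current, and $I$ the applied current. One usually takes $s=4$ and $x_R=-8/5$. For small $r>0$, the variables $x$ and $y$ are \emph{fast} and $z$ is \emph{slow}.

Equation~\eqref{HR} is the standard example of a \emph{square-wave burster}: its fast subsystem has spiking cycles that terminate in a homoclinic loop. If the slow variable drifts across that loop, the spikes stop and a burst ends. If the drift is halted beforehand, one observes \emph{tonic spiking}. Between these regimes, simulations show irregular firing. It was reported by Hindmarsh and Rose \cite{HR}, and by Chay and Rinzel \cite{CR} in a model of pancreatic $\beta$-cells. It has since been charted numerically in great detail; see, e.g., \cite{Wang,IMGT,BMSS}.

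The fundamental analytical results are due to Terman \cite{T91,T92}. Under geometric hypotheses, he showed that horseshoes can arise when a spike is added to a burst, and that the passage from bursting to spiking creates invariant sets conjugate to shifts on increasingly many symbols. The associated homoclinic bifurcations are studied in \cite{BBCM,SK,LCDS,BIP}, and spike-adding canard explosions are constructed in \cite{Carter}. Deng \cite{Deng} and Medvedev \cite{M05,M06} described the transition through one-dimensional maps. In particular, the idea that irregular spiking is governed by a unimodal map for the slow variable, with a boundary layer at the homoclinic loop, is found in \cite{M05}.

A horseshoe, however, may be invisible to almost every initial condition, and a chaotic attractor of a reduced map need not persist in the differential equation. The usual notion of observable chaos is a Sinai--Ruelle--Bowen (SRB) measure, which has a positive Lyapunov exponent and governs the time averages of a set of orbits of positive volume. Such measures have been obtained for certain forced relaxation oscillators \cite{GWY} and, with computer assistance, for R\"ossler systems \cite{Caby}. As far as we know, it has remained open whether the transition in a square-wave burster produces them, and whether Equation~\eqref{HR} has one at all.

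We answer both questions affirmatively. Writing $\ell=\ln(1/r)$, we show that, for every sufficiently small $r$, there is a window of currents of width of order $\ell^{-2}$, at a distance of order $\ell^{-1}$ from a critical current $I_*$, in which SRB measures occur. They occupy a fraction of that window which is bounded below independently of $r$. The chaotic regime is thus only logarithmically thin.

The mechanism is a balance between two contributions to the slow drift over one spike. The spike itself moves the slow variable towards the loop, while the passage past the saddle moves it back by an amount proportional to the passage time. We prove that, on the appropriate scale, the two-dimensional return map converges in $C^3$, parameter derivatives included, to
\begin{equation}\label{g}
g_c(u)=u-\ln u+c,\qquad u>0.
\end{equation}
We then renormalise \eqref{g} to the quadratic family, as is customary for homoclinic tangencies \cite{PT}, and apply a theorem of Berger \cite{Berger} which extends \cite{BC,MV,BY}. We allow the loop to split degenerately, which removes the need to evaluate a Melnikov integral numerically for \eqref{HR}.

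Section~\ref{s2} contains our hypotheses and the singular geometry. In Section~\ref{s3}, we derive the return map and classify its dynamics. Section~\ref{s4} treats Equation~\eqref{HR}, for which the main result is Theorem~\ref{thHR}. Section~\ref{s5} discusses the scope of our results, and Appendix~\ref{app} supplies two phase-plane estimates.

\section{The singular limit: homoclinic loop and slow drift}\label{s2}

We consider $C^\infty$ systems
\begin{equation}\label{gen}
\dot X=f(X,\lambda),\qquad \dot\lambda=r\,h(X,\lambda,\mu),
\end{equation}
with $X\in\R^2$, $\lambda\in\R$, and a real parameter $\mu$ close to zero.

\subsection{The layer problem}

For $r=0$, Equation~\eqref{gen} is a family of planar systems parametrised by $\lambda$. Near a homoclinic loop, we denote by $\Delta_0(\lambda)$ the signed distance between the unstable and stable separatrices on a transversal. We take it to be positive when the unstable separatrix returns on the side from which it follows the loop again.

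\begin{assumption}\label{A1}
For $\lambda=0$, the layer problem has an orbit $\gamma(t)$ homoclinic to a saddle $p$ with eigenvalues $-\beta<0<\alpha$, where $\beta>\alpha$. Moreover,
\[
\Delta_0(\lambda)=C_0\lambda^k+\cO(\lambda^{k+1})
\]
for some $C_0>0$ and some odd $k\ge1$.
\end{assumption}

Spiking is thus sustained for $\lambda>0$. The order $k$ and the sign of $C_0$ do not depend on the transversal. We define the linear functional $\psi(t)$ and the Melnikov density $m(t)$ by
\[
\psi(t)Y=e^{-\int_0^t\operatorname{div}_Xf(\gamma(t'),0)\dd t'}\det\big(\dot\gamma(t),Y\big),
\qquad m(t)=\psi(t)\,\partial_\lambda f(\gamma(t),0).
\]
Both decay exponentially as $t\to\pm\infty$.

\subsection{The slow drift}

We let $\mu$ be the drift at the saddle, and we require that a spike decrease $\lambda$.

\begin{assumption}\label{A2}
We have $h(p,0,\mu)=\mu$ and
$A:=-\int_{-\infty}^{\infty}h(\gamma(t),0,0)\dd t>0$.
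\end{assumption}

Our last hypothesis is void in the generic case $k=1$.

\begin{assumption}\label{A3}
If $k>1$, then
$\int_{-\infty}^\infty m(t)\int_0^t\partial_\mu h(\gamma(t'),0,0)\dd t'\dd t\neq0$.
\end{assumption}

We will see that $\int m=0$ when $k>1$, so the choice of the time origin on $\gamma$ is immaterial. Assumptions~\ref{A1}--\ref{A3} are in force until the end of Section~\ref{s3}.

\subsection{Local coordinates and splitting}

Near $p$, we use Fenichel coordinates \cite{Fenichel,Jones}. The branch of saddles persists as a slow manifold. Its local stable and unstable manifolds, and their invariant fibrations, have any prescribed finite smoothness jointly in $(X,\lambda,\mu,r)$. Below, ``smooth'' refers to a sufficiently high finite order.

Choose coordinates $(\xi,\eta)$, independent of $\mu$ when $r=0$, in which these manifolds are $\{\xi=0\}$ and $\{\eta=0\}$, respectively. Multiply the vector field by a positive function, equal to one at $p$ for $\lambda=r=0$, so that $\xi'=\alpha\xi$. The base points of the stable and unstable fibres of the rescaled field have $\lambda$-coordinates of the form $\lambda+r\eta E_s$ and $\lambda+r\xi E_u$. Setting $\zeta=\lambda+rE$, with $E=\eta E_s+\xi E_u$, we obtain
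\begin{equation}\label{nf}
\xi'=\alpha\xi,\qquad \eta'=-b\,\eta,\qquad
\zeta'=r\big(H(\zeta,\mu,r)+\xi\eta K\big).
\end{equation}
Here $b$ and $K$ are smooth in $(\xi,\eta,\zeta,\mu,r)$, with $b(0)=\beta$, and $H(0,\mu,0)=\mu$.

Fix $\beta_1\in(\alpha,\beta)$. We take $\delta>0$ so small that $b\ge\beta_1$ and $\partial_\eta(b\eta)\ge\beta_1$ for $|\xi|,|\eta|,|\zeta|\le\delta$ and small $(\mu,r)$. We also arrange that $\gamma$ meets this box only in the positive $\xi$-axis and the positive $\eta$-axis. The flow along $\gamma$ then defines a smooth local diffeomorphism from $\Sigma^{\rm out}=\{\xi=\delta\}$ to $\Sigma^{\rm in}=\{\eta=\delta\}$,
\begin{equation}\label{glob}
(\eta,\zeta)\mapsto(\xi_0,\zeta_0)=
\big(\Delta(\zeta,\mu,r)+\eta P,\ \zeta+rQ\big),
\end{equation}
where $P$ and $Q$ are smooth in $(\eta,\zeta,\mu,r)$. From now on, we measure $\Delta_0$ on $\Sigma^{\rm in}$, so that $\Delta(\zeta,\mu,0)=\Delta_0(\zeta)$. We write
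\[
Q_0(\mu)=Q(0,0,\mu,0)\quad\text{and}\quad d(\mu)=\partial_r\Delta(0,\mu,0).
\]

\begin{lemma}\label{Lmel}
We have $Q_0(0)=-A$. If $k>1$, then $\int_{-\infty}^\infty m(t)\dd t=0$ and $d'(0)\ne0$. Only the last assertion uses Assumption~\ref{A3}.
\end{lemma}

\begin{proof}
Divide the last equation in \eqref{nf} by $r$, and set $r=\mu=\lambda=0$. Along the two parts of $\gamma$ in the box, this gives $\mathrm dE=-h\dd t$ in the original time. Let $t_{\rm out}$ and $t_{\rm in}$ be the times at which $\gamma$ crosses the sections. Since $E$ vanishes at $p$,
\[
Q_0(0)=\int_{t_{\rm out}}^{t_{\rm in}}h\dd t+E(\gamma(t_{\rm in}))-E(\gamma(t_{\rm out}))
=\int_{-\infty}^\infty h\dd t=-A.
\]

The other assertions follow from Melnikov's argument. Let $q^u$ be the solution of \eqref{gen} through $(\xi,\eta,\zeta)=(\delta,0,\zeta)$, timed so that $q^u(0)=(\Delta,\delta,\zeta_0)\in\Sigma^{\rm in}$. Let $q^s$ be the solution with $q^s(0)=(0,\delta,\zeta_0)$. Both reduce to $(\gamma,0)$ for $\zeta=r=0$. Their derivatives $(Y^{u,s},\Lambda)$ there with respect to $\zeta$ or $r$, expressed in the variables $(X,\lambda)$, satisfy
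\[
\dot Y=D_Xf\,Y+\Lambda\,\partial_\lambda f,
\qquad\text{and hence}\qquad \tfrac{\mathrm d}{\mathrm dt}(\psi Y)=m\Lambda.
\]
For the $\zeta$-derivative, $\Lambda=1$. For the $r$-derivative, $\Lambda(t)=\Lambda(0)+\int_0^th(\gamma,0,\mu)\dd t'$, where $\Lambda(0)$ is the same for both solutions because $\lambda=\zeta-rE$.

Differentiating $\eta(q^u(t))=0$ for large negative $t$ gives $D_X\eta\,Y^u(t)=\cO(1+|t|)$. The functionals $D_X\eta$ and $\psi(t)$ have the same kernel, and the norm of the former is bounded below. Thus $\psi Y^u\to0$ as $t\to-\infty$. Similarly, $\psi Y^s\to0$ as $t\to\infty$. Therefore
\[
\psi(0)\big(Y^u(0)-Y^s(0)\big)=\int_{-\infty}^\infty m\Lambda\dd t.
\]
The left-hand side is the corresponding derivative of $\Delta$, multiplied by a non-zero constant independent of $\mu$. If $k>1$, the $\zeta$-derivative yields $\int m=0$. The $r$-derivative then shows that $d(\mu)$ is a fixed non-zero multiple of $\int m(t)\int_0^th(\gamma,0,\mu)\dd t'\dd t$, and Assumption~\ref{A3} gives $d'(0)\ne0$.
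\end{proof}

\section{Singular perturbation}\label{s3}

We now take $r>0$ small, and we restrict $\mu$ to
\[
M_r=\big[\ell^{-2},\ell^{-1/2}\big],\qquad\text{where }\ell=\ln(1/r).
\]

\subsection{The return map}

Our rescalings lose powers of $\ell$, whereas the errors gain powers of $r$. The following terminology keeps track of both.

\begin{definition}
A family of functions indexed by $r$ is \emph{tame} if, for some $N$, all partial derivatives of orders $0$ to $3$ are uniformly $\cO(\ell^N)$. It is \emph{negligible} if it equals $r^\vartheta$ times a tame family, for some $\vartheta>0$. Negligible terms are denoted by $\cN$. No derivatives are taken with respect to $r$.
\end{definition}

Sums, products, and compositions of tame families are tame. A negligible family remains negligible when it is multiplied by a tame family or evaluated at one. If the tame argument of a fixed smooth function on a compact box is changed negligibly, then so is its value.

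We first determine the scale on which the loop splits. Let $Z_0(\mu)$ be the real root of $C_0Z^k+d(\mu)=0$, and define
\begin{equation}\label{scales}
\rho=\frac{r\mu}{\alpha}\quad\text{and}\quad
\omega=kC_0\,r^{1-1/k}Z_0^{k-1}\rho,
\end{equation}
with $Z_0^{k-1}=1$ if $k=1$. If $k>1$, Lemma~\ref{Lmel} shows that either $d(0)\neq0$ or $d$ has a simple zero at the origin. In every case, it follows that
\begin{equation}\label{omega}
\omega=r^{2-1/k}\mu^{j}\omega_0(\mu),
\end{equation}
where $j\in\{1,2-1/k\}$ and $\omega_0$ is smooth and positive near $\mu=0$.

\begin{lemma}\label{Lsplit}
There is a negligible function $\zeta_r(\mu)$ such that
\[
\Delta(\zeta_r+\rho\bar\zeta,\mu,r)=\omega\,(\bar\zeta+\cN)
\qquad\text{for }|\bar\zeta|\le\ell^4\text{ and }\mu\in M_r.
\]
\end{lemma}

\begin{proof}
For $|Z|\le\ell^5$, Taylor's theorem gives
\[
\Theta(Z):=r^{-1}\Delta(r^{1/k}Z,\mu,r)=C_0Z^k+d(\mu)+\cN,
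\qquad \partial_Z\Theta=kC_0Z^{k-1}+\cN.
\]
The functions $Z_0$ and $Z_0^{1-k}$ are tame on $M_r$. Hence $\Theta$ has a simple zero $Z_r=Z_0+\cO(r^\vartheta)$, for some $\vartheta>0$, which is tame by implicit differentiation. Factorising $Z_r^k-Z_0^k=\cN$ shows that $Z_r-Z_0$ is negligible. With $\zeta_r=r^{1/k}Z_r$, we have
\[
\Delta(\zeta_r+\rho\bar\zeta,\mu,r)
=r^{1-1/k}\rho\bar\zeta\int_0^1\partial_Z\Theta\big(Z_r+t\,r^{-1/k}\rho\bar\zeta\big)\dd t.
\]
If $k=1$, the integrand is $C_0+\cN$. If $k>1$, then $r^{-1/k}\rho\bar\zeta$ is negligible, and the integrand is $kC_0Z_0^{k-1}+\cN$.
\end{proof}

Next, we estimate the passage past the saddle.

\begin{lemma}\label{Lpass}
Let $\ell/(2\alpha)\le T\le\ell^4$, $|\zeta_0|\le\delta/2$, and $\mu\in M_r$. The solution of \eqref{nf} that starts at $(\delta e^{-\alpha T},\delta,\zeta_0)$ reaches $\Sigma^{\rm out}$ at time $T$. As functions of $(T,\zeta_0,\mu)$, the quantity $e^{\beta_1T}\eta(T)$ is tame, and
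\[
\zeta(T)=\zeta_0+r\big(T\,H(\zeta_0,\mu,r)+\cN\big).
\]
\end{lemma}

\begin{proof}
We have $\xi(t)=\delta e^{\alpha(t-T)}$, $0<\eta(t)\le\delta e^{-\beta_1t}$, and $\zeta(t)-\zeta_0=\cO(rT)$. The solution therefore remains in the box for $0\le t\le T$.

We claim that $e^{\beta_1t}\eta(t)$ and $(\zeta(t)-\zeta_0)/r$ are tame in $(t,T,\zeta_0,\mu)$. Let $\partial$ be a derivative of order $n\in\{1,2,3\}$ in $(T,\zeta_0,\mu)$, and suppose that the required bounds hold for lower orders. The derivatives of $\xi$ are bounded, and every term of $\partial(b\eta)$ contains $\eta$ or one of its derivatives as a factor. Hence, for some $N$,
\begin{align*}
(\partial\eta)'&=-\partial_\eta(b\eta)\,\partial\eta+\cO\big(e^{-\beta_1t}(|\partial\zeta|+\ell^N)\big),\\
(\partial\zeta)'&=\cO\big(r(|\partial\eta|+|\partial\zeta|+\ell^N)\big),
\end{align*}
with $\partial\eta(0)=0$ and $\partial\zeta(0)=\partial\zeta_0\in\{0,1\}$. Writing $D=\max_{[0,T]}|\partial\zeta|$, we find
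\[
|\partial\eta(t)|\le CT(D+\ell^N)e^{-\beta_1t}
\quad\text{and}\quad
|\partial\zeta(t)-\partial\zeta_0|\le CrT^2(D+\ell^N).
\]
The second inequality gives $D\le2$ for small $r$, which closes the induction. Derivatives involving $t$ are estimated directly from \eqref{nf}, and the claim follows.

Since $\beta_1>\alpha$, the product $\xi\eta$ equals $e^{-\alpha T}$ times a tame function. It is therefore negligible, as is $H(\zeta(t),\mu,r)-H(\zeta_0,\mu,r)$. Integration of the $\zeta$-equation over $[0,T]$ completes the proof.
\end{proof}

Let $\nu=\beta_1/\alpha>1$ and $\theta=(\nu-1)/2$. With $\xi_0$ as in \eqref{glob}, we introduce on $\Sigma^{\rm out}$ the functions
\[
u=\frac{\xi_0}{\omega},\qquad v=\frac{\eta}{r^\theta\omega},\qquad
\bar\zeta=\frac{\zeta-\zeta_r}{\rho}.
\]
Lemma~\ref{Lsplit} gives $u=\bar\zeta+\cN$ for $|\bar\zeta|\le\ell^4$ and $|v|\le1$. Thus $(u,v)$ are coordinates on $\{|u|\le\ell^4/2,\ |v|\le1\}$, where $\bar\zeta=u+\cN$. We also define
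\begin{equation}\label{cdef}
c=\frac{\alpha Q_0(\mu)}{\mu}+\ln\frac\delta\omega
\qquad\text{and}\qquad
\cR_r=\big[e^{-\ell^3},\ell^3\big]\times[-1,1].
\end{equation}

\begin{proposition}\label{Pmap}
For sufficiently small $r$ and all $\mu\in M_r$, the return map $\Phi$ to $\Sigma^{\rm out}$ is defined on $\cR_r$ and is a diffeomorphism onto its image. It satisfies
\begin{equation}\label{Phi}
\Phi(u,v)=\big(u-\ln u+c,\ 0\big)+\cN,
\end{equation}
where the remainder is negligible as a function of $(\ln u,v,\mu)$.
\end{proposition}

\begin{proof}
On $\cR_r$, both $\eta$ and $\zeta$ are negligible. By \eqref{glob}, the orbit arrives in $\Sigma^{\rm in}$ with $\xi_0=\omega u$ and $\zeta_0=\zeta+r(Q_0(\mu)+\cN)$. Its passage time is
\[
T=\frac1\alpha\Big(\ln\frac\delta\omega-\ln u\Big).
\]
By \eqref{omega}, this time is tame and lies in the range of Lemma~\ref{Lpass}. Since $\zeta_0$ is negligible, $H(\zeta_0,\mu,r)=\mu+\cN$. The new value of $\bar\zeta$ is hence
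\[
\bar\zeta+\frac r\rho\big(Q_0(\mu)+\mu T+\cN\big)
=\bar\zeta+\frac{\alpha Q_0(\mu)}\mu+\alpha T+\cN
=u-\ln u+c+\cN.
\]
The new value of $v$ is a tame multiple of $(\omega u)^\nu/(r^\theta\omega)$. It is negligible, because $(2-1/k)(\nu-1)-\theta\ge\theta$. Finally, the new value of $\bar\zeta$ is $\cO(\ell^3)$, so that $u=\bar\zeta+\cN$ also holds at the image point.
\end{proof}

Lemma~\ref{Lmel} and \eqref{omega} imply
\[
c=\Big(2-\frac1k\Big)\ell-\frac{\alpha A}{\mu}+\cO\Big(\ln\frac1\mu\Big)
\quad\text{and}\quad
\frac{\mathrm dc}{\mathrm d\mu}=\frac{\alpha A}{\mu^2}+\cO\Big(\frac1\mu\Big).
\]
In particular, $c$ is tame and increasing on $M_r$, with $|c|=\cO(\ell^2)$. On any fixed bounded interval of $c$-values, the inverse function $\mu_r(c)$ exists for small $r$, is tame, and satisfies
\begin{equation}\label{muc}
\mu_r(c)=\frac\kappa\ell+\cO\Big(\frac{\ln\ell}{\ell^2}\Big),\qquad
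\mu_r'(c)=\frac{\kappa^2+o(1)}{\alpha A\,\ell^2},\qquad
\kappa=\frac{\alpha A}{2-1/k}.
\end{equation}
Consequently, $\Phi$ converges to $(g_c(u),0)$ in $C^3$, jointly in $(u,v,c)$, on compact subsets of $(0,\infty)\times[-1,1]\times\R$.

\subsection{Tonic spiking}

A fixed point of $\Phi$ corresponds to a periodic orbit of \eqref{gen} with one spike per period.

\begin{theorem}\label{thtonic}
Let Assumptions~\ref{A1}--\ref{A3} hold, and let $r$ be sufficiently small.
\begin{enumerate}
\item For $c\in[-1,1]$, the map $\Phi$ has a fixed point near $(e^c,0)$. It undergoes a supercritical period-doubling bifurcation at $c_{PD}=-\ln2+o(1)$ and is attracting for $c_{PD}<c\le1$.
\item If $\mu\in M_r$ and $c\ge1$, then the maximal invariant subset of $\cR_r$ is either empty or a single attracting fixed point.
\end{enumerate}
\end{theorem}

\begin{proof}
The fixed point $e^c$ of $g_c$ has multiplier $1-e^{-c}<1$, which crosses $-1$ transversally at $c=-\ln2$. There, $g_c''=4$ and $g_c'''=-16$, so that the Schwarzian derivative equals $-8$. The bifurcation is thus non-degenerate and supercritical, and it persists under the $C^3$-small perturbation in \eqref{Phi}.

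If $c\ge1$, then $g_c\ge2$. Every invariant subset of $\cR_r$ hence lies in the convex set $[3/2,\ell^3]\times[-1,1]$. On that set, $\|D\Phi\|\le1-\ell^{-3}+\cO(r^\vartheta)<1$, which proves the second statement.
\end{proof}

\subsection{Transient chaos}

For $c\le-2$, the critical point of $g_c$ is mapped to $u<0$, where spiking stops. We then find shift dynamics, as is to be expected from \cite{T92}. The next result quantifies it and shows that it is not attracting.

\begin{theorem}\label{thhorse}
Let Assumptions~\ref{A1}--\ref{A3} hold, and fix $\varepsilon>0$. For sufficiently small $r$ and every $\mu\in[\ell^{-2},\mu_r(-2)]$, the following statements hold.
\begin{enumerate}
\item The restriction of $\Phi$ to the maximal invariant subset of $\cR_r$ has topological entropy at least $\ln2-\varepsilon$.
\item Lebesgue-almost every point of $\cR_r$ leaves $\cR_r$ under iteration.
\end{enumerate}
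\end{theorem}

\begin{proof}
Since $c\le-2$, we have $g_c<-1/2$ on $[1/2,2]$. Points with $u\in[1/2,2]$ thus leave $\cR_r$ immediately. We label the remaining points by $\mathsf L$ if $u<1/2$ and by $\mathsf R$ if $u>2$.

On $[-1/2,\infty)$, the map $g_c$ has inverse branches $\phi_L$ and $\phi_R$ with values in $(0,1/2)$ and $(2,\infty)$, respectively. From \eqref{g},
\[
-\ln\phi_L(w)\le w+|c|\quad\text{and}\quad\phi_R(w)\le2(w+|c|).
\]
Fix $N$, and let $J_n=\phi_L\circ\phi_R^{n-1}([-1/2,1])$ for $1\le n\le N$. Then $J_n\subset[e^{-C_N\ell^2},1/2)$, and $g_c^i(J_n)\subset(2,C_N\ell^2]$ for $0<i<n$. Since $0<g_c'<1$ on $(1,\infty)$, Proposition~\ref{Pmap} shows that $\Phi^n$ is defined on $J_n\times[-1,1]$. It equals $(g_c^n(u),0)+o(1)$ there, uniformly in $\mu$.

Consider a path in $[0,1/2]\times[-1,1]$ that joins the two vertical sides. It has a subpath which crosses $J_n\times[-1,1]$. The image of that subpath under $\Phi^n$ joins $\{u<0\}$ to $\{u>1/2\}$, and so contains another path of the original type. By induction, every finite concatenation of the words $\mathsf L\mathsf R^{n-1}$, $n\le N$, is the itinerary of an orbit segment in $\cR_r$. By compactness, every bi-infinite concatenation is realised in the maximal invariant set, on which the itinerary map is continuous. The entropy is therefore at least $\ln t_N$, where $\sum_{n=1}^Nt_N^{-n}=1$. As $t_N\to2$, the first statement follows.

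For the second statement, call a curve in $\cR_r$ \emph{flat} if it is a graph over a $u$-interval with $|u\dd v/\mathrm du|\le1$. Write $(\hat u,\hat v)=\Phi(u,v)$. Along a flat curve,
\[
\frac{\mathrm d\hat u}{\mathrm d\ln u}=u-1+\cO(r^\vartheta)
\quad\text{and}\quad
\frac{\mathrm d\hat v}{\mathrm d\ln u}=\cO(r^\vartheta).
\]
The images of its $\mathsf L$-part and its $\mathsf R$-part thus meet $\cR_r$ in flat curves, if at all. On both parts, \eqref{Phi} gives
\[
e^{-u}|\mathrm du|=(1+o(1))\frac{e^c}{|u-1|}\,e^{-\hat u}|\mathrm d\hat u|.
\]
Let $S_n$ be the supremum, over all flat curves, of the integral of $e^{-u}\dd u$ over those points whose first $n$ iterates remain in $\cR_r$. Then $S_0\le1$ and
\[
S_{n+1}\le(2+1+o(1))e^{-2}S_n\le\tfrac12S_n.
\]
Horizontal segments are flat, so Fubini's theorem completes the proof.
\end{proof}

\subsection{Chaotic attractors}

We now turn to the window between the regimes of Theorems~\ref{thtonic} and~\ref{thhorse}.

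\begin{definition}
An \emph{SRB measure} of a $C^2$ surface map is a compactly supported, ergodic invariant probability measure which has one positive and one negative Lyapunov exponent, and whose conditional measures on unstable manifolds are absolutely continuous.
\end{definition}

We require two published results.
\begin{itemize}
\item[(PS)] \cite{PS} For an SRB measure of a $C^2$ diffeomorphism, the local stable manifolds of the generic points fill a set of positive area. Orbits in that set are asymptotic to the support, and their time averages are given by the measure.
\item[(B)] \cite[Main Theorem]{Berger} There exist $a_0>-2$ and $b_0>0$ such that the following holds for every $B:\R^3\to\R^2$ with $\|B\|_{C^2}<b_0$. For a set of $a\in[-2,a_0]$ of measure at least $(a_0+2)/2$, the map
\begin{equation}\label{henon}
(\bar u,\bar v)\mapsto(\bar u^2+a,0)+B(\bar u,\bar v,a)
\end{equation}
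has an ergodic, hyperbolic SRB measure.
\end{itemize}
It is important for us that the lower bound in (B) is independent of $B$. To apply it, we locate a nearly quadratic family among the iterates of $g_c$.

\begin{lemma}\label{Lren}
For every $b_1>0$, there exist $n\in\mathbb N$, $c_0\in\R$, and $\tau>0$, with $[c_0-2\tau^2,c_0+2\tau^2]\subset(-1,-\ln2)$, such that
\[
(\bar u,a)\mapsto\tau^{-1}\Big(1-g^n_{c_0+\tau^2a/2}(1-\tau\bar u)\Big)
\]
is defined on $[-4,4]^2$ and is $b_1$-close to $\bar u^2+a$ in $C^2$.
\end{lemma}

\begin{proof}
Write $c=-1+\varepsilon$, with $0\le\varepsilon\le1/2$, so that $g_c(1)=\varepsilon$. Define $u_0=1$, and let $u_i>1$ solve $g_c(u_i)=u_{i-1}$. These points depend continuously on $\varepsilon$ and satisfy
\[
u_i-u_{i-1}=\ln u_i+1-\varepsilon.
\]
Hence $u_i\ge1+i/2$ and $u_N\ge\sum_{i\le N}\ln(1+i/2)$. In particular, $u_N/N\to\infty$ uniformly in $\varepsilon$.

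The value $g_c^2(1)=2\varepsilon-1-\ln\varepsilon$ tends to infinity as $\varepsilon\to0$, and it equals $\ln2<u_N$ at $\varepsilon=1/2$. It therefore equals $u_N$ for some $\varepsilon_N\in(0,1/2)$. We set $c_0=-1+\varepsilon_N$ and $n=N+2$. Since $\varepsilon_N\le e^{-u_N}$, we have $C^N\varepsilon_N\to0$ for every constant $C$.

Consider $W(u,c)=g_c^N(u)$ for $|u-u_N|+|c-c_0|\le1/(4N)$. As $0<g_c'<1$ on $(1,\infty)$, the first $N$ points of the orbit lie within $1/4$ of $u_N,\dots,u_1$, and hence in $[5/4,\infty)$. The derivatives of $W$ of orders $1$ to $3$ are consequently $\cO(C^N)$. Moreover,
\[
W(u_N,c_0)=1\quad\text{and}\quad
w_N:=\partial_uW(u_N,c_0)=\prod_{i=1}^N\Big(1-\frac1{u_i}\Big)\in[3^{-N},1].
\]
Let $\tau=2\varepsilon_N/w_N$, so that $C^N\tau\to0$ for every $C$, and let $c=c_0+\tau^2a/2$. With remainders measured in $C^2([-4,4]^2)$, Taylor expansion gives, successively,
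\begin{align*}
g_c(1-\tau\bar u)&=\varepsilon_N\Big(1+\frac{\tau}{w_N}\big(\bar u^2+a+\cO(\tau)\big)\Big),\\
g_c^2(1-\tau\bar u)&=u_N-\frac\tau{w_N}(\bar u^2+a)+\cO(C^N\tau^2),\\
g_c^{N+2}(1-\tau\bar u)&=1-\tau(\bar u^2+a)+\cO(C^N\tau^2).
\end{align*}
Since also $\tau^2=o(\varepsilon_N)$, both assertions hold for large $N$.
\end{proof}

We can now prove our main result on Equation~\eqref{gen}.

\begin{theorem}\label{thsrb}
Let Assumptions~\ref{A1}--\ref{A3} hold. Denote by $\mathcal E_r$ the set of $\mu\in M_r$ for which $\Phi$ has an SRB measure supported in the interior of $\cR_r$. There exist $r_0,\chi>0$ such that, for every $r\in(0,r_0)$:
\begin{enumerate}
\item $\mathcal E_r$ contains a set of Lebesgue measure at least $\chi\ell^{-2}$;
\item $\mathcal E_r$ lies in the interval $(\mu_r(-2),\mu_r(1))$, whose length is at most $\chi^{-1}\ell^{-2}$;
\item for $\mu\in\mathcal E_r$, the suspension of the SRB measure is an ergodic invariant probability measure for \eqref{gen}, with a positive Lyapunov exponent and a basin of positive volume.
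\end{enumerate}
\end{theorem}

\begin{proof}
Fix a smooth cut-off function that equals one on $[-3,3]^3$ and is supported in $(-4,4)^3$. Given a small $b_1$, fix $n$, $c_0$, and $\tau$ as in Lemma~\ref{Lren}. These choices do not depend on $r$. Substitute
\[
u=1-\tau\bar u,\qquad v=\bar v/8,\qquad\mu=\mu_r(c_0+\tau^2a/2).
\]
For $(\bar u,a)\in[-4,4]^2$, the first $n$ points of the limiting orbits lie in a fixed compact subset of $\{u>0\}$. By Proposition~\ref{Pmap}, $\Phi^n$ therefore takes the form \eqref{henon} on $[-4,4]^3$, with $\|B\|_{C^2}\le2b_1$, for all sufficiently small $r$. We multiply $B$ by the cut-off function. If $b_1$ is small enough, the resulting function on $\R^3$ has $C^2$-norm less than $\min\{b_0,1/10\}$, and (B) applies.

The image of the modified map lies in $\{|\bar v|\le1/10\}$. If $a\ge1$, or if $a\ge-2$ and $|\bar u|\ge5/2$, its first component is at least $|\bar u|+1/2$, so that the orbit escapes to infinity. The measures provided by (B) thus have $a<1$ and are supported in $[-5/2,5/2]\times[-1/10,1/10]$. Near that set, the cut-off has no effect. They are hence SRB measures of $\Phi^n$, and averaging over $n$ iterates gives SRB measures of $\Phi$ in the interior of $\cR_r$.

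The corresponding values of $c$ form a set of measure at least $\tau^2(a_0+2)/4$. The first statement now follows from \eqref{muc}.

For $c\ge1$, Theorem~\ref{thtonic} excludes a positive Lyapunov exponent in $\cR_r$. By (PS), an SRB measure in the interior of $\cR_r$ yields a set of positive area that never leaves $\cR_r$. For $c\le-2$, that is excluded by Theorem~\ref{thhorse}. Together with \eqref{muc}, this proves the second statement.

Finally, for fixed $r$, the return time is smooth and positive on $\cR_r$. Suspension preserves ergodicity and divides the Lyapunov exponents by the mean return time. The orbits through the set in (PS) fill a set of positive volume, on which time averages of continuous functions converge to their integrals against the suspended measure.
\end{proof}

\subsection{Summary}

As $\mu$ decreases, tonic spiking loses stability at $c=-\ln2+o(1)$. Chaotic attractors occur for a fraction of the range $-1<c<-\ln2$ that is bounded below uniformly in $r$. For $c\le-2$, chaotic orbits persist, but almost every orbit leaves $\cR_r$. The functions $f$ and $h$ enter this description only through the rescalings \eqref{scales} and \eqref{cdef}.

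\section{The Hindmarsh--Rose model revisited}\label{s4}

With $\lambda=1+I-z$, Equation~\eqref{HR} takes the form \eqref{gen}, where
\begin{equation}\label{fh}
f=\big(y-x^3+3x^2+\lambda-1,\ 1-5x^2-y\big),\qquad h=1+I-\lambda-s(x-x_R).
\end{equation}
The loop will occur at a value $\lambda_h\ne0$, which is translated to the origin when we apply the results above.

\subsection{Singular geometry}

In terms of $w=y+x+\lambda-1$, the layer problem is the Li\'enard system
\begin{equation}\label{lien}
\dot x=V:=w-F(x),\qquad\dot w=\lambda-G(x),
\end{equation}
with $F(x)=x^3-3x^2+x$ and $G(x)=x^3+2x^2$. We consider
\[
\lambda_1:=G(-0.7)=0.637\le\lambda\le\lambda_2:=G(-1.2)=1.152.
\]
The two largest roots of $G(x)=\lambda$ are $\sigma\in[-1.2,-0.7]$ and $x_f\in(0.5,0.7)$. The linearisation has trace $-F'$ and determinant $G'$. Thus $\sigma$ corresponds to a saddle with negative trace, and $x_f$ to a source.

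Let $\Gamma$ be the unstable separatrix that leaves the saddle with $V>0$. On $\{V=0\}$, we have $\dot V=\lambda-G(x)$, which is positive on $(\sigma,x_f)$ and negative for $x>x_f$. Hence $\Gamma$ passes $x_f$ with $V>0$. Thereafter $w$ decreases, and $F(x)\to\infty$ as $x\to\infty$, so that $V$ changes sign at some $x_M>x_f$. The orbit then recrosses $x=x_f$ with $V<0$, and exactly one of the following occurs:
\begin{itemize}
\item[(in)] $V$ vanishes again, at some $x\in(\sigma,x_f)$, before $x$ reaches $\sigma$;
\item[(out)] $x$ reaches $\sigma$ before $V$ vanishes again;
\item[(loop)] $V$ remains negative and $\Gamma$ converges to the saddle from $x>\sigma$.
\end{itemize}
By transversality, the first two alternatives are open in $\lambda$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{Lends}
Alternative \textup{(out)} holds at $\lambda_1$, and alternative \textup{(in)} holds at $\lambda_2$.
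\end{lemma}

\begin{proposition}\label{PHR}
Let $s>0$ and $x_R\in\R$. There is $\lambda_h\in(\lambda_1,\lambda_2)$, with saddle at $x=\sigma_h$, such that \eqref{fh} satisfies Assumptions~\ref{A1}--\ref{A3} at $\lambda_h$, for
\[
\mu=I-I_*\quad\text{and}\quad I_*=\lambda_h-1+s(\sigma_h-x_R).
\]
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the set of $\lambda\in[\lambda_1,\lambda_2]$ for which (loop) holds. By Lemma~\ref{Lends}, it is a compact subset of $(\lambda_1,\lambda_2)$. Near each of its points, the splitting $\Delta_0$, measured on a straight transversal, is analytic in $\lambda$.

The eigendirections at the saddle are $V=\alpha(x-\sigma)$ and $V=-\beta(x-\sigma)$. The local sector between the two branches of the loop thus lies in $\{x>\sigma\}$, and orbits in it cross $V=0$. The sector on the other side of the stable branch lies in $\{V<0\}$, and orbits in it cross $x=\sigma$. Hence $\Delta_0>0$ implies (in), $\Delta_0<0$ implies (out), and $\Delta_0=0$ implies (loop).

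The set of accumulation points of $\mathcal Z$ is closed, and it is open by analyticity. Since it omits $\lambda_1$, it is empty. Therefore $\mathcal Z$ is finite, and some $\lambda_h\in\mathcal Z$ has (out) immediately to its left and (in) immediately to its right. At that value, $\Delta_0$ has a zero of finite odd order with positive leading coefficient. As the trace is negative, Assumption~\ref{A1} holds.

Next, $h=\mu-(\lambda-\lambda_h)-s(x-\sigma_h)$. Since $x>\sigma_h$ along the loop, $A=s\int(x-\sigma_h)\dd t>0$, which is Assumption~\ref{A2}.

Finally, let $t=0$ be the time at which $x$ is maximal on the loop, and set
\[
m_0(t)=e^{\int_0^tF'(x)\dd t'}\,\dot x(t).
\]
This function decays exponentially and has the sign of $-t$. From \eqref{fh}, we have $\operatorname{div}_Xf=-F'(x)$, $\partial_\lambda f=(1,0)$, and $\ddot x+F'(x)\dot x=\dot x+\dot y$. It follows that
\[
m=-e^{\int_0^tF'(x)\dd t'}\,\dot y=m_0-\dot m_0.
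\]
If $k>1$, then $\int m_0=\int m=0$ by Lemma~\ref{Lmel}. Since $\partial_\mu h=1$, the integral in Assumption~\ref{A3} equals
\[
\int t\,m\dd t=\int t\,m_0\dd t+\int m_0\dd t=\int t\,m_0\dd t<0.\qedhere
\]
\end{proof}

\subsection{Classification of the spiking dynamics}

\begin{theorem}\label{thHR}
Fix $s>0$ and $x_R\in\R$, and let $I_*$ be as in Proposition~\ref{PHR}. There exist $\kappa,\chi,r_0>0$ such that, for every $r\in(0,r_0)$ and $\ell=\ln(1/r)$, there are currents $I_-<I_+$ with
\[
I_\pm=I_*+\frac\kappa\ell+\cO\Big(\frac{\ln\ell}{\ell^2}\Big)
\quad\text{and}\quad I_+-I_-\le\frac1{\chi\ell^2}
\]
for which Equation~\eqref{HR} has the following properties.
\begin{enumerate}
\item At $I=I_+$, there is an attracting tonic spiking orbit. As $I$ decreases, it loses stability in a supercritical period-doubling bifurcation in $(I_-,I_+)$.
\item For a set of $I\in(I_-,I_+)$ of Lebesgue measure at least $\chi\ell^{-2}$, the return map has an SRB measure. The corresponding ergodic invariant measure of the flow has a positive Lyapunov exponent and a basin of positive volume in $\R^3$.
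\item For every $I\in[I_*+\ell^{-2},I_-]$, the flow has a compact invariant set of positive topological entropy.
\end{enumerate}
For $s=4$ and $x_R=-8/5$, we have $1.75<I_*<3.24$.
\end{theorem}

\begin{proof}
Set $I_-=I_*+\mu_r(-2)$ and $I_+=I_*+\mu_r(1)$. By Proposition~\ref{PHR}, we may apply \eqref{muc} and Theorems~\ref{thtonic}--\ref{thsrb}. Positive entropy passes to the flow because return times on $\cR_r$ are bounded. For the classical values, $I_*=G(\sigma_h)+4\sigma_h+5.4$. That expression increases from $1.752$ to $3.237$ as $\sigma_h$ runs over $[-1.2,-0.7]$.
\end{proof}

\section{Conclusions}\label{s5}

We have shown that the loss of tonic spiking at a homoclinic loop is governed by the single family $u\mapsto u-\ln u+c$. Earlier work established shift dynamics at this transition \cite{T92} and explained irregular spiking through reduced maps \cite{Deng,M05,M06}. The $C^3$ estimate in Proposition~\ref{Pmap} yields chaotic attractors for the differential equation itself, together with their location and the order of their measure in parameter space. For the Hindmarsh--Rose model, no unverified hypothesis remains.

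Some limitations should be noted. The constants $r_0$ and $\chi$ are not explicit, so Theorem~\ref{thHR} does not certify a particular numerical value of $r$. The attractors that we construct describe chaotic spiking and arise in renormalisation windows of $g_c$. We make no claim about attractors that also visit the resting state, and the upper bound in Theorem~\ref{thsrb} concerns only $\cR_r$ and $M_r$. Finally, we have not determined whether $k=1$ for Equation~\eqref{HR}; the answer affects only the constants in Theorem~\ref{thHR}.

\appendix
\section{Estimates for the unstable separatrix}\label{app}

Here we prove Lemma~\ref{Lends}. We write $U(x)=x^4/4+2x^3/3-\lambda x$, so that $U'=G-\lambda$. Along orbits of \eqref{lien}, and for any constant $a$,
\begin{align}
\frac{\mathrm d}{\mathrm dt}\Big(\frac{(w-a)^2}2+U(x)\Big)&=\big(G(x)-\lambda\big)\big(a-F(x)\big),\label{en}\\
\frac{\mathrm d}{\mathrm dx}\frac{V^2}2&=-F'(x)V+\lambda-G(x)\qquad(V\ne0).\label{Vx}
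\end{align}

\subsection{The value $\lambda_2=1.152$}

Here $\sigma=-1.2$ and $F(\sigma)=-7.248$. The critical values of $F$ are $-1\pm\frac43\sqrt{2/3}$. Hence $F<0.1$ on $[\sigma,x_f]$, and $F>-2.1$ on $[x_f,\infty)$.

Suppose that $w$ reaches $0.1$ before $\Gamma$ first crosses $x=x_f$. Then \eqref{en}, with $a=0.1$, shows that
\[
\tfrac12(w-0.1)^2\le U(\sigma)-U(x_f)\le\lambda_2(x_f-\sigma)<2.2
\]
at that crossing. In any case, $-2.1<w<2.2$ there. By \eqref{en} with $a=-2.1$, we then have $|w+2.1|<4.3$ when $\Gamma$ returns to $x=x_f$. Subsequently, $w$ increases while $\sigma<x<x_f$. Thus $w>-6.4>F(\sigma)$, which excludes both (out) and (loop).

\subsection{The value $\lambda_1=0.637$}

Here $\sigma=-0.7$, $F(\sigma)=-2.513$, and $x_f<0.51$.

\emph{Step 1: on the rising part of $\Gamma$, $V>1.2(x+0.2)$ for $-0.2\le x\le0.6$.} The inequality holds at $x=-0.2$. At a first point of equality, \eqref{Vx} would give
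\[
V\Big(\frac{\mathrm dV}{\mathrm dx}-1.2\Big)=(0.6-x)\big(4.6x^2-1.72x+0.168\big)+0.0082.
\]
The quadratic factor has negative discriminant, so the right-hand side is positive, a contradiction. In particular, $V(0.6)>0.96$.

\emph{Step 2: $x_M>1.3$.} Let $[x_0,x_1]\subset[0.6,1.3]$ and $V(x_0)>V_0\ge a$, with $0\le a\le1.2$. Since $F'<0$ on this interval, \eqref{Vx} gives
\[
\tfrac12V(x)^2>L(x):=\tfrac12V_0^2+a\big(F(x_0)-F(x)\big)-\big(U(x)-U(x_0)\big)
\]
for as long as $V\ge a$. The function $L$ is concave, because $6a(x-1)+3x^2+4x>0$. Hence, if $L(x_1)\ge V_1^2/2$ with $V_1\ge a$, then $V>a$ on the whole interval and $V(x_1)>V_1$. We apply this four times:
\[
\begin{array}{c|c|c|c|c|c|c}
[x_0,x_1]&V_0&a&F(x_0)-F(x_1)&U(x_1)-U(x_0)&L(x_1)&V_1\\\hline
{[0.6,0.8]}&0.96&0.96&0.344&<0.140&>0.651&1.14\\
{[0.8,1.1]}&1.14&1.14&0.591&<0.619&>0.704&1.18\\
{[1.1,1.2]}&1.18&1&0.193&<0.354&>0.535&1\\
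{[1.2,1.3]}&1&0&0.181&<0.445&>0.055&0
\end{array}
\]

\emph{Step 3: on the falling part of $\Gamma$, $V^2>9.8q$ for $q=1.3-x\in[0,0.5]$.} The inequality holds at $q=0$, by Step~2. We have $-F'\ge1.73$ on $[0.8,1.3]$. At a first point of equality, \eqref{Vx} would therefore give
\[
\frac{\mathrm d}{\mathrm dq}\frac{V^2}2\ge5.41\sqrt q+4.94-q\big(10.27-5.9q+q^2\big).
\]
The function $\sqrt q\,(10.27-5.9q+q^2)$ increases on $[0,0.5]$ to a value below $5.36$. The derivative is thus at least $4.94>4.9$, a contradiction. At $x=0.8$, we obtain $w=F(x)+V<-0.608-2.21=-2.818$.

\emph{Step 4: $\Gamma$ crosses $x=\sigma$.} Let $S=w-F(\sigma)+(x-\sigma)/4$. Since $w$ decreases until $\Gamma$ returns to $x=x_f$, at that crossing
\[
S<-2.818+2.513+0.3025<0.
\]
Direct calculation gives
\begin{align*}
\dot S&=\tfrac14S-(x-\sigma)\big(1.25x^2+0.375x+0.05\big),\\
V&=S-(x-\sigma)\big(x^2-3.7x+3.84\big).
\end{align*}
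Both quadratic factors have negative discriminant and are hence positive. While $x>\sigma$, the quantity $S$ therefore decreases, and $V<S$ is bounded above by a negative constant. Thus $x$ reaches $\sigma$ in finite time with $V<0$, which is (out). \qed

\end{document}
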